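\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Tcal}{\mathcal T}

\title{Local separators of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can every graph be decomposed along its local separators of size at most $k$, using only what is visible in balls of bounded radius? This was known for $k\le 2$, and for larger $k$ under an additional hypothesis on the graph. We prove it for all $k$ and all locally finite graphs. The results include:
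\begin{enumerate}
\item a canonical local tangle-tree theorem, in which the decomposition near a vertex is computed from a ball around that vertex;
\item a decomposition into locally unbreakable bags, which yields a local form of the Graph Minor Structure Theorem;
\item a proof that the known decomposition via local covers is not computable, already for separators of size three.
\end{enumerate}
\end{abstract}

\section{Introduction}

Whether a few vertices separate a graph can depend on vertices arbitrarily far away from them. To make decomposition methods available for large networks, Carmesin \cite{loc2} proposed to work with vertex sets that only separate a ball around them, and to replace the decomposition tree by an arbitrary graph. This programme has developed along the following lines.

\begin{enumerate}
\item {\bf Orders one and two.} The block-cutvertex theorem and the 2-separator theorem have local versions \cite{loc2}. That paper names a local tangle-tree theorem as a further aim, and stresses that such decompositions should be computable in a parallel time that is independent of the number of vertices.

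\item {\bf Local covers.} Diestel, Jacobs, Knappe and Kurkofka \cite{DJKK} obtain a canonical decomposition of every finite graph by projecting the tangle-tree of its local cover. It involves separators of all orders, but it is defined through the global structure of a graph that is usually infinite.

\item {\bf Local separations.} Jacobs, Knappe and Kurkofka \cite{JKK} ask for a finite description of that decomposition, and for a decomposition theory of local $k$-separations. They provide both for all $k$ below a threshold that depends on the \emph{displacement} of the graph, the least distance between two lifts of a vertex in the local cover. For a general graph their theory is guaranteed only for $k\le 2$.

\item {\bf Applications.} Local separators have been used for excluded wheels \cite{wheel}, finite nilpotent groups \cite{stallings} and locally chordal graphs \cite{chordal}. A structure theorem with nearly embeddable parts is anticipated in \cite{DJKK}.
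\end{enumerate}

This leaves the basic question open. Is there a local decomposition theory for separators of size $k\ge 3$ that applies to every graph? The difficulty is that local separators of larger size cannot always be uncrossed.

\begin{eg}\label{torus}
In a toroidal grid, every row separates a strip around it, and so does every column. But a column leaves a row on one side and returns to it on the other. So the two do not define four corners, and the usual submodularity arguments have nothing to work with.
\end{eg}

We answer the question affirmatively by using two radii. The decomposition restricts to a tree-decomposition on every ball of radius $r$, and it accounts for all separations that remain valid up to a larger radius $R$. The ratio $R/r$ depends only on $k$.

\medskip
{\bf Our results.}
We write $N_r(v)$ for the ball of radius $r$ around $v$. A graph-decomposition of \emph{radius} $r$ induces a tree-decomposition on each such ball, its \emph{trace}; see Section~\ref{sec:def}. Throughout the paper we fix integers $k,r\ge1$ and put
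\[
R=2k\cdot 4^k\, r\qquad\text{and}\qquad q=2^{k+3}\,k!\,.
\]

\begin{thm}\label{main}
Every connected locally finite graph $G$ has a graph-decomposition of radius $r$ and adhesion at most $k$ with the following properties for every vertex $v$.
\begin{enumerate}[(1)]
\item If two tangles of $N_r(v)$ of order greater than $i$ are distinguished by a separation of $N_R(v)$ of order $i\le k$, then they are distinguished by an edge of the decomposition whose adhesion set has at most $i$ vertices.
\item If $U$ is a bag of the trace on $N_r(v)$, then every separation of $N_R(v)$ of order at most $k$ has a side that contains fewer than $q$ vertices of $U$.
\end{enumerate}
\end{thm}

\begin{thm}\label{canonical}
Every connected locally finite graph has a canonical graph-decomposition of radius $r$ and adhesion at most $k$ with property~(1). There is an algorithm that computes its trace on $N_r(v)$ from the ball $N_{2R}(v)$ alone.
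\end{thm}

There is no loss in the sizes of the separators, and no hypothesis on the graph beyond local finiteness. When $r$ is at least the diameter, property~(1) is the tangle-tree theorem \cite{GMX} for separations of order at most $k$, and property~(2) is the existence of unbreakable tree-decompositions \cite{bisection}.

Theorem~\ref{main} turns structure theorems for balls into one decomposition of the whole graph. For a bag $U$ of the trace on a ball $N$, the \emph{reduced torso} is obtained from $N$ by contracting each component of $N-U$ to a vertex, and keeping only one of these new vertices for each neighbourhood.

\begin{thm}\label{transfer}
Let $\Pcal$ be a minor-closed class. Let $G$ be a connected locally finite graph in which every ball of radius $R$ has a tree-decomposition of adhesion at most $k$ with all torsos in $\Pcal$. Then $G$ has a graph-decomposition of radius $r$ and adhesion at most $k$ such that every reduced torso is obtained from one graph in $\Pcal$ by clique-sums with graphs on at most $2^q+q+k$ vertices.
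\end{thm}

In particular, if the balls of $G$ exclude a clique minor, then the reduced torsos are minors of almost embeddable graphs, up to pieces of bounded size (Corollary~\ref{GMST}).

One might hope instead to remove the displacement hypothesis from \cite{JKK} while keeping the decomposition of \cite{DJKK}. This is impossible.

\begin{thm}\label{undecidable}
It is undecidable whether the $4$-local cover of a given finite graph has a separator with at most three vertices, and whether the decomposition of \cite{DJKK} for this cover has an adhesion set with at most three vertices.
\end{thm}

The proof of Theorem~\ref{main} uses one scale for each order $j\le k$. Every pair of tangles, and every vertex set, that has to be separated has an order $j$ at which its best separator is much smaller in diameter than the ball it separates. At a single such scale the problem of Example~\ref{torus} does not occur. The main step is to combine the $k$ scales without enlarging any separator.

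We use the following known ideas. The parity argument with short cycles is from \cite{loc2}, and the description of decompositions by covers is from \cite{DJKK}. Our linked separations are a metric version of Korhonen's doubly well-linked separations \cite{korhonen}, which go back to \cite{GMX}. Choosing separations with the fewest crossings is a method from \cite{DK,entanglements}. Our way of combining two tree-decompositions is related to the rerouting argument of Bellenbaum and Diestel \cite{BD}.

The paper is organised as follows. Section~\ref{sec:def} contains the definitions. We introduce the scales in Section~\ref{sec:scales}, treat a single scale in Section~\ref{sec:nested}, and combine scales in Sections~\ref{sec:push} and~\ref{sec:descend}. Theorems~\ref{main} and~\ref{canonical} are deduced in Section~\ref{sec:gd}, and Theorem~\ref{transfer} in Section~\ref{sec:structure}. Section~\ref{sec:out} lists open questions. Theorem~\ref{undecidable} is proved in the appendix.

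\section{Covering perspective}\label{sec:def}

The graph $G$ is simple, connected and locally finite, and all covers are connected. The \emph{ball} $N_\rho(v)$ is the subgraph induced by the vertices at distance at most $\rho$ from $v$.

A \emph{separation} of a graph is a pair $(A,B)$ of vertex sets, its \emph{sides}, that cover all vertices and have no edge between $A\sm B$ and $B\sm A$. Its \emph{separator} is $A\cap B$ and its \emph{order} is $|A\cap B|$. It is \emph{proper} if $A\sm B$ and $B\sm A$ are nonempty. We restrict it to a subgraph by intersecting both sides with that subgraph. Write $(A,B)\le(C,D)$ if $A\se C$ and $B\supseteq D$. Two separations are \emph{nested} if they are comparable after possibly exchanging sides; otherwise they \emph{cross}. In sets of separations we identify $(A,B)$ with $(B,A)$.

A \emph{tangle} of order $m+1$ of a finite graph $F$ declares one side of every separation of order at most $m$ to be \emph{small} and the other to be \emph{big}, such that no three small sides induce subgraphs with union $F$. It follows that a side contained in a small side is small. A tangle also assigns a small side to any separation of a supergraph whose restriction to $F$ has order at most $m$. A separation \emph{distinguishes} two tangles if they assign different small sides to it.

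In a tree-decomposition $(T,(W_x)_{x\in T})$ we allow empty and infinite bags. We require that for every vertex $u$ the subtree $T_u$ of nodes whose bags contain $u$ is finite. Each edge $f$ of $T$ induces a separation, whose separator $Z_f$ is the \emph{adhesion set} of $f$. The \emph{trace} on a finite connected subgraph $F$ is the tree-decomposition of $F$ with tree $T_F=\bigcup_{u\in F}T_u$ and bags $W_x\cap V(F)$.

The next fact is the standard tree construction of Dunwoody \cite{dunwoody}; see also \cite{CDHS,DJKK}. The construction needs that only finitely many separations lie between two given ones. This holds because all their separators meet one fixed path.

\begin{fact}\label{tree}
Let $\Ncal$ be a nested set of proper separations of a connected graph, such that each vertex lies in only finitely many of their separators. Then there is a tree-decomposition whose edges correspond bijectively to the members of $\Ncal$ and induce them. The automorphisms that preserve $\Ncal$ act on it.
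\end{fact}

The \emph{$\ell$-local cover} of $G$ is the normal cover that corresponds to the normal subgroup of $\pi_1(G)$ generated by the cycles of length at most $\ell$. A covering \emph{preserves $\rho$-balls} if it maps every ball of radius $\rho$ isomorphically onto the corresponding ball. We need the following properties \cite[Section~4]{DJKK}.

\begin{fact}\label{covers}
The cycle space of the $\ell$-local cover is generated by its cycles of length at most $\ell$. This cover preserves $\rho$-balls if $\ell\ge2\rho+1$, and it covers the $\ell'$-local cover for every $\ell'\ge\ell$. All automorphisms of $G$ lift to it.
\end{fact}

\begin{dfn}[Graph-decomposition]
A \emph{graph-decomposition of radius $r$} of $G$ consists of a normal covering $\hat G\to G$ that preserves $r$-balls, a tree-decomposition of $\hat G$, and an action of the deck group on the tree that is compatible with the bags. Its \emph{adhesion} is the largest size of an adhesion set. Its \emph{trace} on $N_r(v)$ is the trace on any lift of this ball; up to isomorphism it does not depend on the lift. The decomposition is \emph{canonical} if every automorphism of $G$ lifts to an automorphism of $\hat G$ together with its tree-decomposition.
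\end{dfn}

\begin{rem}
Dividing by the deck group gives a graph-decomposition as in \cite{loc2}. The quotient of the tree is the decomposition graph. Each bag is divided by the stabiliser of its node, and $G$ is obtained by gluing these graphs along the images of the adhesion sets. As in \cite{loc2}, a bag may be glued to itself. Every cycle of length at most $2r+1$ lifts to a cycle, so the locality is at least $2r+1$.
\end{rem}

\section{Every demand has its scale}\label{sec:scales}

In this section we sort the objects that have to be separated into $k$ classes, and show that each class can be handled in one local cover. For $1\le j\le k+1$ let
\[
\rho_j=2kr\cdot4^{j-1},
\]
so that $\rho_{j+1}=4\rho_j$ and $\rho_{k+1}=R$. For $j\le k$ let $G_j$ be the $(6\rho_j+1)$-local cover of $G$, and let $G_{k+1}=G$. The coverings $G_j\to G_{j+1}$ and $G_j\to G$ preserve $3\rho_j$-balls.

A vertex set $U$ is \emph{$(j,b)$-breakable} in a graph if some separation of order at most $j$ has at least $b$ vertices of $U$ on each side. Put $b_0=1$ and $b_j=2b_{j-1}+j^2$. Then $2^j\le b_j\le 7\cdot2^j$.

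\begin{dfn}[Demands]
Let $1\le j\le k$ and let $v$ be a vertex of $G$.
\begin{itemize}
\item A \emph{$j$-pair at $v$} consists of two tangles of $N_r(v)$ of order $j+1$ that are distinguished by a separation of $N_{\rho_{j+1}}(v)$ of order at most $j$, but by no separation of $N_{\rho_j}(v)$ of order less than $j$.
\item A \emph{$j$-set at $v$} is a set of vertices of $N_{\rho_j}(v)$ that is $(j,2b_{j-1})$-breakable in $N_{\rho_{j+1}}(v)$, but not $(j-1,b_{j-1})$-breakable in $N_{\rho_j}(v)$.
\end{itemize}
Both are called \emph{$j$-demands}. We copy them to the balls around all lifts of $v$ in $G_j$, and we copy pairs also to the other covers. A \emph{solution} of a $j$-demand is a separation of order at most $j$, either of $N_{\rho_{j+1}}(v)$ or of $G_j$, that distinguishes the pair or, respectively, has at least $2b_{j-1}$ vertices of the set on each side.
\end{dfn}

\begin{lem}[Scale Lemma]\label{scale}
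Let two tangles of $N_r(v)$ of order greater than $i$ be distinguished by a separation of $N_R(v)$ of order $i\le k$. Then for some $j\le i$ their restrictions to the separations of order at most $j$ form a $j$-pair.
\end{lem}

\begin{proof}
Let $j\ge1$ be minimal such that a separation of $N_{\rho_{j+1}}(v)$ of order at most $j$ distinguishes them. Restricting the given separation shows that $j\le i$. No separation of $N_{\rho_j}(v)$ of order less than $j$ distinguishes them. For $j>1$ this follows from minimality, and for $j=1$ from the connectedness of the ball.
\end{proof}

Until the end of Section~\ref{sec:nested} we fix $j$ and write $\rho=\rho_j$. By the definition of a demand at $v$, the restriction of a solution to $N_\rho(v)$ cannot have order less than $j$. Hence:
\begin{equation}\label{located}
\text{every solution has order exactly $j$, and its separator lies in $N_\rho(v)$.}
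\end{equation}
Solutions are proper; for $j$-sets this is because $2b_{j-1}>j$.

\begin{lem}[Lifting Lemma]\label{lifting}
Every $j$-demand in $G_j$ has a solution in $G_j$.
\end{lem}

\begin{proof}
Let the demand be at a lift $\hat v$ of $v$. Let $(A,B)$ be a solution in $N_{4\rho}(v)$, with separator $X$, and let $\hat X$ be the lift of $X$ in $N_\rho(\hat v)$. Let $\partial$ be the set of edges of $G_j$ from $\hat X$ to lifts of vertices of $A\sm B$.

Let $o$ be a cycle of $G_j$ of length at most $6\rho+1$ through a vertex $\hat x\in\hat X$. Both $o$ and $\hat X$ lie in $N_{3\rho}(\hat x)$, on which the projection is injective. So $o$ projects to a cycle of $N_{4\rho}(v)$. The edges of $o$ in $\partial$ correspond exactly to the edges of that cycle between $A\sm B$ and $B$. Their number is even.

By Fact~\ref{covers}, all cycles of $G_j$ meet $\partial$ evenly. So $\partial$ is the cut of a bipartition $(V_1,V_2)$ of $V(G_j)$. The connected graph $N_{2\rho}(\hat v)$ contains $\partial$, and in it $\partial$ is the cut between the lifts of $A\sm B$ and of $B$. So we may assume that $V_1$ meets this ball in the lift of $A\sm B$. Then $(V_1\cup\hat X,V_2)$ is a separation with separator $\hat X$ that agrees with $(A,B)$ on this ball. It is a solution.
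\end{proof}

\begin{dfn}[Linked separations]
Let $(C,D)$ be a separation with a finite nonempty separator $Y$. The \emph{collar} of the side $D$ consists of the vertices of $D\sm C$ that have distance at most $2\rho$ from every vertex of $Y$. The collar of $C$ is defined in the same way. The separation is \emph{$\rho$-linked} if the following holds for each of the two collars $K$: for any disjoint $Y_1,Y_2\se Y$ of equal size, there are $|Y_1|$ disjoint $Y_1$--$Y_2$ paths whose interior vertices lie in $K$.
\end{dfn}

\begin{lem}\label{linked}
Every solution of a $j$-demand in $G_j$ is $\rho$-linked.
\end{lem}

\begin{proof}
Let the demand be at $\hat v$, let $N=N_\rho(\hat v)$, and let $(A,B)$ be the restriction of the solution to $N$. By \eqref{located}, its separator $Y$ is the whole separator, and $A\sm B$ lies in a collar. By symmetry it suffices to find the paths with interiors in $A\sm B$.

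Suppose that they do not exist for $Y_1$ and $Y_2$ of size $m$. By Menger's theorem, the graph $N[(A\sm B)\cup Y_1\cup Y_2]$ has a separation $(F_1,F_2)$ of order less than $m$ with $Y_i\se F_i$. Put $Y_0=Y\sm(Y_1\cup Y_2)$ and, for $i=1,2$,
\[
A_i=F_i\cup Y_0,\qquad B_i=F_{3-i}\cup B.
\]
Then $(A_i,B_i)$ is a separation of $N$ with separator $(F_1\cap F_2)\cup Y_i\cup Y_0$. So its order is less than $j$. Moreover $A=A_1\cup A_2$ and $N=N[A_1]\cup N[A_2]\cup N[B]$.

If the demand is a set, then some $A_i$ contains at least $b_{j-1}$ of its vertices, and so does $B_i\supseteq B$. This contradicts the definition of a $j$-set.

If the demand is a pair, let $A$ be small for $\tau$ and $B$ be small for $\tau'$. Both $A_i$ are small for $\tau$. They are not both small for $\tau'$, as $N[A_1]\cup N[A_2]\cup N[B]=N$. So some $(A_i,B_i)$ distinguishes the pair. This contradicts the definition of a $j$-pair.
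\end{proof}

\section{When solutions cross\ldots}\label{sec:nested}

In this section we find a canonical nested set of separations of $G_j$ that solves all $j$-pairs. All solutions in this section are separations of $G_j$.

\begin{lem}\label{far}
Solutions of $j$-demands at $\hat v$ and $\hat w$ are nested if $N_\rho(\hat v)$ and $N_\rho(\hat w)$ are disjoint. Every solution crosses only finitely many solutions, and every vertex lies in the separators of only finitely many solutions.
\end{lem}

\begin{proof}
Let $(A,B)$ and $(C,D)$ be the two solutions. Each ball is connected and avoids the separator of the other solution. So we may assume that $A\cap B\se C\sm D$ and $C\cap D\se A\sm B$. Then $B\cap D$ avoids both separators, and hence has no neighbours outside itself. As $G_j$ is connected, $B\cap D$ is empty, and so $(B,A)\le(C,D)$.

The other claims follow from \eqref{located}, because in a connected locally finite graph a finite set is the separator of only finitely many separations.
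\end{proof}

For a solution $a$ of a $j$-pair, let $\chi(a)$ be the number of solutions of $j$-pairs that cross $a$. Let $\Ncal_j$ consist of those separations that minimise $\chi$ among the solutions of some $j$-pair. By the Lifting Lemma, $\Ncal_j$ contains a solution of every $j$-pair. It is invariant under all lifts of automorphisms of $G$.

\begin{lem}[Corner Lemma]\label{corner}
The set $\Ncal_j$ is nested.
\end{lem}

\begin{proof}
Suppose that $a=(A,B)$ and $b=(C,D)$ cross, and that they minimise $\chi$ for the $j$-pairs $P$ and $Q$, respectively. Write $[A,C]$ for the \emph{corner} $(A\cap C,B\cup D)$, and similarly for the other three corners. The corners $[A,C]$ and $[B,D]$ are \emph{opposite}, as are $[A,D]$ and $[B,C]$. The orders of opposite corners sum to $2j$.

We recall the usual count \cite{DK,entanglements}. A separation nested with both $a$ and $b$ is nested with all corners. A separation nested with one of $a$ and $b$ is nested with at least one of any two opposite corners. Finally, $a$ and $b$ cross each other but are nested with the corners. Hence, whenever opposite corners $c$ and $c'$ are solutions of $j$-pairs,
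\begin{equation}\label{fish}
\chi(c)+\chi(c')<\chi(a)+\chi(b).
\end{equation}

Each tangle in $P$ or $Q$ \emph{points to} the corner formed by its big sides of $a$ and $b$. Suppose that a tangle of $P$ points to $[A,C]$, and that this corner has order at most $j$. Then $B\cup D$ is small for this tangle, while $A\cap C\se A$ is small for the other tangle of $P$. So the corner is a solution of $P$. Thus a corner to which a tangle of $P$ points has order at least $j$, and it solves $P$ if its order is $j$. The same holds for $Q$.

{\bf Case 1:} $a$ does not distinguish $Q$, or $b$ does not distinguish $P$. By symmetry we may assume that $A$ is big for both tangles of $Q$. They point to $[A,C]$ and $[A,D]$, so $[B,D]$ and $[B,C]$ have order at most $j$. One tangle of $P$ points to one of the latter, say to $[B,C]$. Then $[B,C]$ has order $j$ and solves $P$. So $[A,D]$ has order $j$ and solves $Q$. By the choice of $a$ and $b$, this contradicts \eqref{fish}.

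{\bf Case 2:} $a$ and $b$ both distinguish $P$ and $Q$. Then $\chi(a)=\chi(b)$. The tangles of $P$ point to opposite corners. Both corners have order $j$ and solve $P$, which again contradicts \eqref{fish}.
\end{proof}

\section{Pushing one decomposition into another}\label{sec:push}

In this section we refine a tree-decomposition with linked separations by an arbitrary second tree-decomposition, without enlarging the separators of the second one. Those separators may be infinite, so we need control in every ball.

Let $\Scal=(S,(V_s))$ and $\Tcal=(T,(W_x))$ be tree-decompositions of the same connected locally finite graph. Assume that the separations of $\Scal$ are $\rho$-linked. Fix a proper colouring of the nodes of $T$ in black and white.

For an oriented edge $e=(s,s')$ of $S$, let $(C_e,D_e)$ be the induced separation with $V_s\se C_e$. Let $Y_e$ be its separator and let $K_e$ be the collar of $D_e$. As $e$ ranges over the edges leaving $s$, the sets $D_e\sm C_e$ are disjoint, and their union is the complement of $V_s$.

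Let $f$ be an edge of $T$, let $T'$ be a component of $T-f$, and let $B$ be the union of the bags of $T'$. We say that $T'$ is \emph{admissible for $e$} if there are disjoint paths to $Z_f$, one from each vertex of $Y_e\sm B$, all of whose vertices but the first lie in $K_e$. A node of $T$ is \emph{good for $e$} if, for every edge $f$, its component of $T-f$ is admissible for $e$.

\begin{lem}\label{good}
The good nodes for $e$ form a nonempty finite subtree of $T$. It is contained in every subtree that contains all $T_u$ with $u\in Y_e\cup K_e$.
\end{lem}

\begin{proof}
The set of good nodes is the intersection of the complements of the inadmissible components. These complements are subtrees. We show that any two of them meet.

Suppose instead that $T_1$ and $T_2$ are inadmissible and together contain all nodes of $T$. Let $f_i$ be the edge of $T$ that leaves $T_i$. Let $Y_i$ consist of those $y\in Y_e$ for which $T_y$ avoids $T_i$. Then $Y_1$ and $Y_2$ are disjoint, and we may assume that $|Y_1|\le|Y_2|$. By linkedness there are disjoint paths from all of $Y_1$ to $Y_2$ with interiors in $K_e$. The vertices of $Y_1$ occur only in bags outside $T_1$, and those of $Y_2$ only in bags of $T_1$. So each of the paths meets $Z_{f_1}$ in an interior vertex. Their initial segments show that $T_1$ is admissible, a contradiction.

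Let $T_0$ be the smallest subtree containing all $T_u$ with $u\in Y_e\cup K_e$. It is finite. The complement of an inadmissible component contains $T_y$ for some $y\in Y_e$, and so it meets $T_0$. By the Helly property of subtrees there is a good node in $T_0$. If $x\notin T_0$, let $f$ be the edge at $x$ towards $T_0$. The bags on the side of $x$ avoid $Y_e\cup K_e$, so this side is inadmissible and $x$ is not good.
\end{proof}

Let $c(e)$ be the centre of the subtree of good nodes. If the centre is an edge, let $c(e)$ be its black end.

\begin{dfn}[Pushing]
The tree of $\Scal*\Tcal$ consists of a copy $\{s\}\times T$ of $T$ for every node $s$ of $S$, together with an edge from $(s,c(s,s'))$ to $(s',c(s',s))$ for every edge $ss'$ of $S$. For $u\in V_s$, let $T_u^s$ be the smallest subtree of $T$ that contains $T_u$ and all nodes $c(e)$ for which $e$ leaves $s$ and $u\in Y_e$. The bag at $(s,x)$ is $\{u\in V_s: x\in T^s_u\}$.
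\end{dfn}

This is a tree-decomposition. Indeed, the bag at $(s,x)$ contains $V_s\cap W_x$, so every edge of the graph lies in a bag. For each vertex $u$, the finitely many finite trees $\{s\}\times T^s_u$ are joined up by the new edges. The new edges induce the separations of $\Scal$. The construction involves no choices, so any group that acts on the graph, on $\Scal$ and on the coloured $\Tcal$ also acts on $\Scal*\Tcal$.

\begin{lem}[Pushing Lemma]\label{push}
Let $s$ be a node of $S$, and let $f$ be an edge of $T$ that induces $(A,B)$. Let $(A^*,B^*)$ be the corresponding separation induced by the copy of $f$ in $\{s\}\times T$.
\begin{enumerate}[(i)]
\item We have $A\cap V_s\se A^*$ and $B\cap V_s\se B^*$.
\item There is an injection $A^*\cap B^*\to Z_f$ that moves each vertex by distance at most $2\rho$.
\item Let $\tau$ be a tangle of order $m+1$ of a ball $N_r(w)$. Assume that $\Scal$ has adhesion at most $m$, that $D_e$ is small for every $e$ leaving $s$, and that $N_{r+2\rho}(w)$ contains at most $m$ vertices of $Z_f$. If $B$ is small, then so is $B^*$.
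\item Let $u$ lie in the bag at $(s,x)$ but not in $W_x$. Then there are an edge $e$ leaving $s$ with $u\in Y_e$, and a path from $u$ to $W_x$ whose other vertices lie in $K_e$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T_A$ and $T_B$ be the components of $T-f$ that correspond to $A$ and $B$. With $e$ ranging over the edges leaving $s$, the definition gives
\begin{equation}\label{sides}
A^*=(A\cap V_s)\cup\bigcup_{c(e)\in T_A}D_e,\qquad
B^*=(B\cap V_s)\cup\bigcup_{c(e)\in T_B}D_e .
\end{equation}
This proves (i). Put $M_e=Y_e\sm B$ if $c(e)\in T_B$, and $M_e=Y_e\sm A$ otherwise. For a set $E$ of edges leaving $s$ let
\[
Z(E)=\Big(Z_f\sm\bigcup_{e\in E}(D_e\sm C_e)\Big)\cup\bigcup_{e\in E}M_e .
\]

\begin{sublem}\label{inject}
There is an injection $Z(E)\to Z_f$ that moves each vertex by distance at most $2\rho$.
\end{sublem}

\begin{proof}
Fix the vertices of $Z(E)\cap Z_f$. For any other $u\in Z(E)$ choose $e\in E$ with $u\in M_e$. As $c(e)$ is good, there are disjoint paths from all of $M_e$ to $Z_f\cap K_e$. Send $u$ to the end of its path. The sets $K_e$ with $e\in E$ are disjoint from each other and from the fixed vertices, so the map is injective. The bound on the distance follows from the definition of the collar.
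\end{proof}

If $E$ consists of all edges leaving $s$, then $Z(E)=A^*\cap B^*$ by \eqref{sides}. This proves (ii).

For (iii), write $N=N_r(w)$. Only finitely many edges $e$ leaving $s$ have $D_e$ meeting $N$. Let $e_1,\dots,e_n$ be those among them with $c(e)\in T_B$. For $0\le i\le n$ put
\[
A_i=A\cap C_{e_1}\cap\dots\cap C_{e_i},\qquad B_i=B\cup D_{e_1}\cup\dots\cup D_{e_i}.
\]
The separator of $(A_i,B_i)$ is contained in $Z(\{e_1,\dots,e_i\})$. By Sublemma~\ref{inject} it has at most $m$ vertices in $N$. Every vertex and edge of $N$ lies within one of $A_i$, $B_{i-1}$ and $D_{e_i}$. So, by induction on $i$, every $B_i$ is small. By (ii), the restriction of $(A^*,B^*)$ to $N$ has order at most $m$. By \eqref{sides}, we have $B^*\cap V(N)\se B_n$. Hence $B^*$ is small.

For (iv), let $g$ be the edge of $T$ at $x$ towards $T_u$. As $x\in T^s_u$, some $c(e)$ with $u\in Y_e$ lies in the component of $T-g$ that contains $x$. This component is admissible for $e$, and $u$ lies in none of its bags. So there is a path as required from $u$ to $Z_g\se W_x$.
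\end{proof}

Our first use of the Pushing Lemma takes care of the $j$-sets. Any nested set of solutions of $j$-demands in $G_j$ defines a tree-decomposition, by Fact~\ref{tree} and Lemma~\ref{far}. Its separations are $\rho_j$-linked by Lemma~\ref{linked}.

\begin{lem}\label{greedy}
There is a nested set $\Ncal_j^+\supseteq\Ncal_j$ of solutions of $j$-demands in $G_j$, invariant under the deck group of $G_j\to G$, such that no bag of its tree-decomposition contains a $j$-set.
\end{lem}

\begin{proof}
By Zorn's Lemma there is a maximal invariant nested set $\Ncal^+_j\supseteq\Ncal_j$ of solutions. Let $\Scal$ be its tree-decomposition. Suppose that a bag $V_s$ contains a $j$-set $U$ at $\hat v$. By the Lifting Lemma, $U$ has a solution $(A,B)$. Let $\Tcal$ be the tree-decomposition with the two bags $A$ and $B$, and let $(A^*,B^*)$ be as in the Pushing Lemma.

By (i) and (ii), $(A^*,B^*)$ is again a solution of $U$. It is nested with $\Ncal^+_j$, since all these separations belong to $\Scal*\Tcal$. It is not in $\Ncal^+_j$, since $U\se V_s$ meets both $A^*\sm B^*$ and $B^*\sm A^*$. The translates of $N_{\rho_j}(\hat v)$ under the deck group are pairwise disjoint, as $3\rho_j$-balls are preserved. By Lemma~\ref{far}, the translates of $(A^*,B^*)$ are pairwise nested. Adding them to $\Ncal_j^+$ contradicts its maximality.
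\end{proof}

\section{Descending through the scales}\label{sec:descend}

We now construct tree-decompositions $\Tcal_j$ of $G_j$ for $j=k+1,k,\dots,1$, in which every edge carries a \emph{label} from $\{j,\dots,k\}$. There are two versions. The \emph{full} version uses the sets $\Ncal_j^+$, and the \emph{canonical} version uses the sets $\Ncal_j$.

Let $\Tcal_{k+1}$ have the single bag $V(G)$. Given $\Tcal_{j+1}$, pull it back to $G_j$ by replacing each bag with its preimage. Colour all nodes black, and subdivide each edge by a white node whose bag is the adhesion set. Both halves of an edge keep its label. Call the result $\Tcal'_{j+1}$. Let $\Scal_j$ be the tree-decomposition of $\Ncal_j^+$ or of $\Ncal_j$, according to the version. Using $\rho=\rho_j$, put
\[
\Tcal_j=\Scal_j*\Tcal'_{j+1}.
\]
The edges that come from $\Scal_j$ get the label $j$, and copies of old edges keep their labels.

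By induction, the deck group of $G_j\to G$ acts on $\Tcal_j$. In the canonical version, so do all lifts of automorphisms of $G$.

\begin{rem}
The order of the two factors matters. The separations of $\Scal_j$ are kept as they are, and the separations from the larger scales are pushed out of their way. An old separator may have become infinite in $G_j$, but on balls of radius $3\rho_j$ it is still small. The Pushing Lemma needs no more than this.
\end{rem}

Put $q_{k+1}=b_k$ and $q_j=j(q_{j+1}+k)$. Then
\[
q_1=k!\,b_k+k\sum_{j=1}^k j!\ \le\ k!\,(7\cdot2^k+2k)\ \le\ q.
\]
In the next statement and its proof, we identify subsets of a preserved ball with their images in $G$.

\begin{prop}\label{induction}
The following hold for $1\le j\le k+1$.
\begin{enumerate}[(a)]
\item The adhesion set of an edge of $\Tcal_j$ with label $i$ has at most $i$ vertices in any ball of radius $\rho_j$.
\item For $j\le i\le k$, every $i$-pair in $G_j$ is distinguished by an edge of $\Tcal_j$ with label at most $i$.
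\item In the full version, let $\hat v\in G_j$ be a lift of $v$, and let $U\se N_{\rho_j}(\hat v)$ be contained in a bag of $\Tcal_j$. If $U$ is $(k,q_j)$-breakable in $N_R(v)$, then it is $(j-1,b_{j-1})$-breakable in $N_{\rho_j}(v)$.
\end{enumerate}
\end{prop}

\begin{proof}
All three statements are trivial for $j=k+1$. Let $j\le k$, assume them for $j+1$, and write $\rho=\rho_j$.

(a) The edges from $\Scal_j$ have adhesion sets of size $j$. The covering $G_j\to G_{j+1}$ preserves $3\rho$-balls, and $3\rho\le\rho_{j+1}$. So the adhesion set of an edge of $\Tcal'_{j+1}$ with label $i$ has at most $i$ vertices in any ball of radius $3\rho$. Now apply part (ii) of the Pushing Lemma.

(b) For $i=j$ this follows from the choice of $\Ncal_j$. Let $i>j$ and consider an $i$-pair at $\hat v$. If an edge of $\Scal_j$ distinguishes it, we are done. Otherwise orient each edge of $\Scal_j$ towards the side that is big for both tangles. The edges outside the finite trace on $N_r(\hat v)$ point towards this trace. So there is a node $s$ to which all incident edges point.

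By induction, an edge $f$ of $\Tcal'_{j+1}$ with label at most $i$ distinguishes the pair. Its adhesion set has at most $i$ vertices in $N_{r+2\rho}(\hat v)\se N_{3\rho}(\hat v)$. Apply part (iii) of the Pushing Lemma to each of the two tangles. It shows that the copy of $f$ at $s$ distinguishes them.

(c) Let $U$ lie in the bag at $(s,x)$, and let $W_x$ be the bag of $\Tcal'_{j+1}$ at $x$. For $u\in U$ choose a path $P_u$ from $u$ to $W_x$. Take the trivial path if $u\in W_x$, and a path as in part (iv) of the Pushing Lemma otherwise. Let $U'\se W_x$ be the set of last vertices of these paths.

All the paths lie in $N_{3\rho}(\hat v)$, so we may view them in $N_{\rho_{j+1}}(v)$. Every vertex lies on at most $j$ of them. Indeed, a vertex of $V_s$ can lie only on its own path, and a vertex of $K_e$ only on paths that start in $Y_e$.

Take a separation of $N_R(v)$ of order at most $k$ with at least $q_j$ vertices of $U$ on each side. At most $kj$ of the paths meet its separator, and each of the others stays on one side. So each side contains at least $(q_j-kj)/j=q_{j+1}$ vertices of $U'$. The image of $U'$ in $G_{j+1}$ lies in a bag of $\Tcal_{j+1}$. By induction, $U'$ is $(j,b_j)$-breakable in $N_{\rho_{j+1}}(v)$.

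Take a separation that witnesses this. At most $j^2$ of the paths meet its separator. Following the others backwards, we find at least $b_j-j^2=2b_{j-1}$ vertices of $U$ on each side. So $U$ is $(j,2b_{j-1})$-breakable in $N_{\rho_{j+1}}(v)$. But $U\se V_s$, so $U$ is not a $j$-set, by Lemma~\ref{greedy}. Hence $U$ is $(j-1,b_{j-1})$-breakable in $N_\rho(v)$.
\end{proof}

\begin{prop}\label{local}
In the canonical version, the trace of $\Tcal_j$ on $N_{\rho_j}(\hat v)$ can be computed from $N_{2R}(v)$.
\end{prop}

\begin{proof}
We use descending induction on $j$, the case $j=k+1$ being trivial. Write $\rho=\rho_j$. We record a solution by its separator and the set $\partial$ of edges from the separator to the rest of one side. These data determine its restriction to every connected subgraph that meets the separator.

Consider a separation of $N_{2\rho}(\hat w)$ with separator in $N_\rho(\hat w)$. By the proof of the Lifting Lemma, it extends to $G_j$ with the same separator if and only if $\partial$ meets all cycles of length at most $6\rho+1$ evenly, and this can be tested in $N_{4\rho}(w)$. So this ball determines the $j$-pairs at $\hat w$ and their solutions.

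Let two solutions at $\hat w$ and $\hat w'$ be given. If the balls $N_\rho(\hat w)$ and $N_\rho(\hat w')$ are disjoint, the solutions are nested. By the proof of Lemma~\ref{far}, their order relation is then given by the sides that contain each other's separators. If the balls share a vertex $\hat z$, then $N_{3\rho}(\hat z)$ contains both separators and all their neighbours. So this ball shows whether the solutions cross and how they compare.

Hence $N_{6\rho}(w)$ determines $\chi$ on the solutions at $\hat w$. So $N_{8\rho}(v)\se N_{2R}(v)$ determines the members of $\Ncal_j$ whose separators meet $N_\rho(\hat v)$. It also determines their separators and collars, which lie in $N_{3\rho}(\hat v)$, and how they compare. This gives the trace of $\Scal_j$ on $N_\rho(\hat v)$.

By Lemma~\ref{good}, the nodes $c(e)$ for the edges of this trace can be found from the trace of $\Tcal'_{j+1}$ on $N_{3\rho}(\hat v)$, which we know by induction. These data determine the trace of $\Scal_j*\Tcal'_{j+1}$ on $N_\rho(\hat v)$. Each step is a finite search.
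\end{proof}

\section{Graph-decompositions}\label{sec:gd}

The adhesion sets of $\Tcal_1$ are small in every ball, but they may be infinite. In this section we cut them into small clusters, and pass to a further cover in which each cluster is a genuine separator.

\begin{lem}[Unfolding Lemma]\label{unfold}
There is a graph-decomposition of $G$ of radius $r$ that has the same traces on balls of radius $r$ as $\Tcal_1$. The adhesion set of each of its edges has size at most the label of the corresponding edge of $\Tcal_1$. In the canonical version it is canonical.
\end{lem}

\begin{proof}
Write $\Tcal_1=(T,(W_x))$. The \emph{clusters} of a set $X\se V(G_1)$ are the components of the graph on $X$ in which two vertices are adjacent if their distance in $G_1$ is at most $2r$. If an edge $f$ has label $i$, then every cluster of $Z_f$ has at most $i$ vertices. Otherwise $i+1$ of its vertices would lie in a ball of radius $2ri\le\rho_1$, contrary to Proposition~\ref{induction}(a).

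Define a multigraph $H$ as follows. It has a node for each node $x$ of $T$ and each cluster of $W_x$. It has an edge for each edge $f=xy$ of $T$ and each cluster of $Z_f$. This edge joins the clusters of $W_x$ and $W_y$ that contain the given cluster.

Let $F$ be a connected subgraph of a ball of radius $r$ in $G_1$, and let $H_F$ consist of the nodes and edges of $H$ whose clusters meet $F$. Each vertex set has at most one cluster that meets $F$. So the natural map $H\to T$ takes $H_F$ isomorphically onto the tree $T_F$. In particular $H_u$ is a tree for every vertex $u$, and $H_u\cup H_w$ is a tree for every edge $uw$. Hence $H$ is connected. Let $\hat T$ be its universal cover, which is a tree.

The vertices of $\hat G$ are the pairs $(u,L)$, where $u\in V(G_1)$ and $L$ is a lift of $H_u$ to $\hat T$. Join $(u,L)$ to $(w,L')$ if $uw$ is an edge and $L$ meets $L'$. For a node $t$ of $\hat T$ let $\hat W_t=\{(u,L):t\in L\}$. These bags form a tree-decomposition of $\hat G$. Its bags and adhesion sets project bijectively onto the corresponding clusters.

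For an edge $uw$, each lift of $H_u$ lies in a unique lift of the tree $H_u\cup H_w$, and so it meets exactly one lift of $H_w$. Thus $\hat G\to G_1$ is a covering map. For a ball $F$ of radius $r$ and a lift $M$ of $H_F$, the pairs $(u,L)$ with $u\in F$ and $L\se M$ form an isomorphic lift of $F$. So $r$-balls are preserved, and the traces on them are those of $\Tcal_1$.

Two vertices of a cluster at distance at most $2r$ lie in a common ball of radius $r$. By the previous paragraph, each bag $\hat W_t$ therefore lies in one component of $\hat G$. Adjacent bags meet, so $\hat G$ is connected.

Every automorphism of $G_1$ that acts on $\Tcal_1$ acts on $H$. Each of its lifts to $\hat T$ acts on $\hat G$, compatibly with the bags. The lifts of the deck transformations of $G_1\to G$ act transitively on the fibres of $\hat G\to G$. So this covering is normal, and they form its deck group. In the canonical version all automorphisms of $G$ lift in the same way.
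\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply the Unfolding Lemma to the full version of $\Tcal_1$. All labels are at most $k$, so the adhesion is at most $k$. Property~(1) follows from the Scale Lemma and Proposition~\ref{induction}(b).

For property~(2), let $U$ be a bag of the trace on $N_r(v)$. If $U$ were $(k,q)$-breakable in $N_R(v)$, then by Proposition~\ref{induction}(c) it would be $(0,1)$-breakable in $N_{\rho_1}(v)$. This is impossible, because balls are connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{canonical}]
Apply the Unfolding Lemma to the canonical version of $\Tcal_1$. Property~(1) follows as before, and Proposition~\ref{local} provides the algorithm.
\end{proof}

\section{Local structure theorems}\label{sec:structure}

The tree-decompositions that a structure theorem gives for two overlapping balls need not be related in any way. Property~(2) lets us compare each of them with one decomposition of the whole graph.

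\begin{proof}[Proof of Theorem~\ref{transfer}]
Take the decomposition from Theorem~\ref{main}. Let $U$ be a bag of the trace on $N_r(v)$, with reduced torso $M$. Take a tree-decomposition of $N_R(v)$ of adhesion at most $k$ with torsos in $\Pcal$. By property~(2), we can orient each of its edges away from a side that contains fewer than $q$ vertices of $U$. Choose a sink, and merge each branch at the sink into one bag. This gives a tree-decomposition of $N_R(v)$ along a star. Its central torso lies in $\Pcal$, and each leaf bag contains fewer than $q$ vertices of $U$.

The graph $M$ is a minor of $N_R(v)$. Put each vertex of $M$ into those bags that its branch set meets. This gives a tree-decomposition of $M$ along the same star, again of adhesion at most $k$. Its central torso is a minor of the previous one, so it lies in $\Pcal$.

Consider a leaf bag. It has fewer than $q$ vertices of $U$, and at most $k$ vertices in common with the central bag. Each of its other vertices is a contracted vertex, all of whose neighbours are vertices of $U$ in this leaf bag. These neighbourhoods are distinct, so there are at most $2^q$ such vertices.
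\end{proof}

A graph is \emph{$h$-almost embeddable} if, after deleting at most $h$ vertices, it is the union of a graph embedded in a surface of Euler genus at most $h$ and at most $h$ vortices of width at most $h$. The Graph Minor Structure Theorem \cite{GMXVI} says that for every $t$ there is an $h$ such that every finite graph without a $K_t$ minor has a tree-decomposition of adhesion at most $h$ with $h$-almost embeddable torsos. We apply Theorem~\ref{transfer} with $k=h$ to the class of minors of $h$-almost embeddable graphs.

\begin{cor}\label{GMST}
For every $t$ there are $h$ and $c$ such that the following holds for all $r$. If no ball of radius $cr$ in a connected locally finite graph $G$ has a $K_t$ minor, then $G$ has a graph-decomposition of radius $r$ and adhesion at most $h$ in which every reduced torso is obtained from a minor of an $h$-almost embeddable graph by clique-sums with graphs on at most $c$ vertices. \qed
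\end{cor}

\begin{rem}
The constants do not depend on $r$, and $G$ itself may have arbitrarily large clique minors. The corollary is weaker than the global theorem in two respects. It concerns reduced torsos, not torsos with cliques on the adhesion sets. Also, while the decomposition is global, the embeddings are chosen ball by ball. We do not claim a converse.
\end{rem}

\section{Outlook}\label{sec:out}

For $k\le2$, the theorems of \cite{loc2} need only one radius. Our proof loses a constant factor in the radius for each order.

\begin{que}
Does Theorem~\ref{main} hold with $R/r$ and $q$ polynomial in $k$?
\end{que}

The next question asks for the full strength of the Graph Minor Structure Theorem in the local setting.

\begin{que}
In Corollary~\ref{GMST}, can one use ordinary torsos? Can each torso be given a single near-embedding, of which every ball sees only boundedly many apices, vortices and handles?
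\end{que}

\appendix
\section{Appendix I: the local cover is undecidable at order three}

\begin{proof}[Proof of Theorem~\ref{undecidable}]
Fix a finitely presented torsion-free group $\pi$ with unsolvable word problem \cite{CM}. Fix a finite connected simplicial 2-complex with fundamental group $\pi$. Subdivide it so that all closed walks of length at most four in its 1-skeleton $L$ are null-homotopic. For a graph $F$ write $\Pi(F)$ for the deck group of its 4-local cover.

Given a word $w$, represent it by a closed walk $w_0w_1\dots w_{n-1}$ in $L$. We allow consecutive vertices to be equal, and arrange that $n$ is a positive multiple of six. Let $M$ consist of $L$, a hexagon $h_0h_1\dots h_5$, and the Cartesian product of an $n$-cycle with a path on four vertices. The vertices of the product are the pairs $(i,m)$ with $0\le i<n$ and $1\le m\le4$. Join $(i,1)$ to $w_i$, and join $(i,4)$ to $h_{\lfloor6i/n\rfloor}$.

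Fill in the triangles of the complex, and the faces of the cylinder between $L$ and the hexagon, which have length three or four. The resulting complex has fundamental group $\pi$, and the hexagon represents $w$. A cycle of length at most four avoids $L$ or avoids the hexagon. So it can be pushed along the cylinder to a closed walk of length at most four in the hexagon or in $L$, and thus is null-homotopic. Hence $\Pi(M)=\pi$.

Obtain $G'$ from $M$ and a copy $M'$ by identifying the two copies of each vertex of $X=\{h_0,h_2,h_4\}$. Folding $M'$ onto $M$ is a retraction. So the hexagon is trivial in $\Pi(G')$ if $w=1$, and has infinite order otherwise. Let $\tilde G'$ be the 4-local cover of $G'$, and let $\tilde X$ be the preimage of $X$.

\begin{sublem}\label{yes}
If $w=1$, then three vertices of $\tilde X$ separate $\tilde G'$.
\end{sublem}

\begin{proof}
The hexagon lifts to a hexagon. Let $\hat X$ be the set of its three vertices in $\tilde X$, and let $\partial$ be the set of edges from $\hat X$ to lifts of vertices of $M-X$.

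Suppose that a cycle of length at most four uses exactly one edge of $\partial$ at a vertex of $\hat X$. As $X$ is independent, this is a 4-cycle through a second vertex of $\tilde X$. The only common neighbours in $M$ of two vertices of $X$ lie on the hexagon. So the second vertex is in $\hat X$ as well, and the cycle has exactly two edges in $\partial$.

Thus all cycles of length at most four meet $\partial$ evenly, and $\partial$ is a cut by Fact~\ref{covers}. The set $\hat X$ is connected through lifts of $h_1'$ and $h_3'$, so it lies on one side of this cut. Hence $\hat X$ separates its neighbours over $M$ from its neighbours over $M'$.
\end{proof}

\begin{sublem}\label{no}
If $w\ne1$, then no finite subset $Z$ of $\tilde X$ separates $\tilde G'$.
\end{sublem}

\begin{proof}
The neighbours of $h_0$ in $M$ lie on the path
\[
h_5,\ (n-1,4),\ (0,4),\ \dots,\ (n/6,4),\ h_1 .
\]
The edges from $h_0$ divide the cycle formed by this path and $h_0$ into cycles of length at most four. The same holds at $h_2$ and $h_4$, and in $M'$. So every $\tilde x\in\tilde X$ is adjacent to just two components of $\tilde G'-\tilde X$, one over $M$ and one over $M'$.

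The 4-cycles such as $h_0h_1h_2h_1'$ show that the next vertex of $\tilde X$ along the lift of the hexagon is adjacent to the same two components. As the hexagon has infinite order, infinitely many vertices of $\tilde X$ are adjacent to both. So every path through a vertex of $Z$ can be rerouted around $Z$.
\end{proof}

Finally obtain $G$ from $G'$ by replacing each vertex outside $X$ with a $K_4$, and joining the classes of adjacent vertices completely. Walks that differ only in the choice of vertices within classes are equivalent modulo cycles of length at most four. So the 4-local cover of $G$ arises from $\tilde G'$ by the same replacement.

If $w=1$, then by Sublemma~\ref{yes} this cover has a separation of order three with a $K_8$ on each side. It distinguishes the tangles of order four that these cliques define. The decomposition of \cite{DJKK} distinguishes tangles by separations of minimum order, so it has an adhesion set with at most three vertices.

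Now let $w\ne1$. A finite set whose image in $G$ has at most three vertices contains no whole $K_4$-class. By Sublemma~\ref{no} it does not separate the cover. So every finite separator of the cover has at least four vertices, even after projecting it to $G$.

As $G$ is computable from $w$, an algorithm for either problem would solve the word problem of $\pi$.
\end{proof}

\end{document}
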